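\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\rar}{\overrightarrow}
\newcommand{\ra}{\rightsquigarrow}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf A short construction of the holonomy groupoid\\[2pt]
of a singular subalgebroid}

\medskip
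Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Zambon showed that a singular subalgebroid of the Lie algebroid of a Lie groupoid $G$
gives rise to a canonical topological groupoid with a morphism to $G$. We give a short,
self-contained proof of this theorem, for the same groupoid and in the same generality.
The proof rests on two ordinary differential equations: a linear one, which computes the
derivative of a flow, and one that lifts straight lines. It uses no result from the theory
of bisubmersions or of singular foliations. Functoriality is a by-product. In an appendix
we use the same tools to prove that the groupoid is smooth over each leaf and that it
determines the singular subalgebroid.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The holonomy groupoid of a singular subalgebroid was constructed by Zambon \cite{Z}.
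It generalizes both the holonomy groupoid of a singular foliation \cite{AS} and the minimal
integral of a wide Lie subalgebroid \cite{MM}. Its definition is brief. One takes the
manifolds that parametrize finite products of exponentials in an ambient Lie groupoid $G$.
One then identifies a point $u$ with a point $v$ whenever some local smooth map over $G$
sends $u$ to $v$.

The proof that this yields a groupoid is much longer, and most of it serves to show that the
identification is symmetric. The aim of this paper is to obtain the symmetry directly, by
lifting paths.

\subsection*{Singular subalgebroids}

Let $G\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A$ and anchor $\rho$.
Following \cite{Z}, we call a $C^\infty(M)$-module $\cB\subset\Gamma_c(A)$ a
{\bf singular subalgebroid} if it is locally finitely generated and $[\cB,\cB]\subset\cB$.
Its fiber at $x\in M$ is $\cB_x:=\cB/I_x\cB$, where $I_x$ is the ideal of functions vanishing
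at $x$. Its leaves are the orbits of the flows of the vector fields in $\rho(\cB)$.

Local generators $\alpha_1,\dots,\alpha_n$ of $\cB$ near $x$ define a map to $G$ from a small
neighborhood of $(0,x)$ in $\RR^n\times M$. It sends $(\lambda,y)$ to the image of $1_y$ under
the time-one flow of $\sum\lambda_i\rar{\alpha_i}$. A \emph{path holonomy atlas} consists of
enough such maps to cover $M$, together with their inverses and finite compositions
(Def.~\ref{def:atlas}). Given maps $\varphi_U\colon U\to G$ and $\varphi_V\colon V\to G$, we
write $u\ra v$ if there is a smooth map $f$ from a neighborhood of $u\in U$ to $V$ with
$f(u)=v$ and $\varphi_V\circ f=\varphi_U$.

\subsection*{Main results}

We give a new proof of the main result of \cite{Z}. This is Thm.~3.8 there, summarized in its
introduction as Theorem~A.

\begin{thmx}\label{thmx:A}
Let $\cB$ be a singular subalgebroid of the Lie algebroid of $G$, and let $\cU$ be a path
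holonomy atlas. Then $\ra$ is an equivalence relation on $\coprod_{U\in\cU}U$, and:
\begin{itemize}
\item[1)] the quotient space $H^G(\cB)$ is a topological groupoid over $M$, with
multiplication induced by composition;
\item[2)] the maps $\varphi_U$ induce a morphism of topological groupoids
$\Phi\colon H^G(\cB)\to G$ over $Id_M$;
\item[3)] up to a canonical isomorphism, the pair $(H^G(\cB),\Phi)$ does not depend on $\cU$.
\end{itemize}
\end{thmx}

The proof occupies \S\ref{sec:flows}--\S\ref{sec:hol}; see Thm.~\ref{thm:main} and
Cor.~\ref{cor:funct}. The latter also gives the functoriality theorem \cite[Thm.~B]{Z}.

The idea is to separate two properties of a map $U\to G$, both concerning source fibers only.
Property (T) says that the derivative along these fibers is a combination of elements of $\cB$
with smooth coefficients. Property (L) says that elements of $\cB$ lift to $U$. To build a map
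$U\to V$ over $G$, we use (T) on $U$ and (L) on $V$. By (T), the image in $G$ of a straight
line in a source fiber of $U$ solves a differential equation driven by elements of $\cB$. By
(L), the same equation can be solved in $V$. The required map sends the endpoint of the line
to the endpoint of that solution.

The summary in \cite{Z} adds, in quotation marks, that $H^G(\cB)$ is ``nice'' and ``integrates''
$\cB$, and that $\Phi$ ``integrates'' the inclusion $\cB\hookrightarrow\Gamma_c(A)$. These
properties are not proven in \cite{Z}, which refers to joint work with Androulidakis
\cite{AZ3}. For completeness we prove them, in the following form, in
Appendix~\ref{app}. The proof of Theorem~\ref{thmx:A} does not use the appendix.

\begin{thmx}\label{thmx:B}
\leavevmode
\begin{itemize}
\item[1)] $H^G(\cB)$ is a diffeological groupoid and $\Phi$ is smooth. A section
$\alpha\in\Gamma_c(A)$ lies in $\cB$ if and only if
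$\alpha=\frac{d}{d\tau}\big|_{0}\Phi\circ b_\tau$ for a smooth family $b_\tau$ of bisections
of $H^G(\cB)$ such that $b_0$ is the unit bisection.
\item[2)] For every leaf $L$, the restriction $H^G(\cB)|_L$ is a source-connected Lie groupoid
with Lie algebroid $\cB_L=\coprod_{y\in L}\cB_y$. The restriction of $\Phi$ to it is a Lie
groupoid morphism which integrates the map $\cB_L\to A$ induced by the inclusion.
\end{itemize}
\end{thmx}

\subsection*{The constructions of Androulidakis--Skandalis and Zambon}

The atlas, the relation $\ra$ and the groupoid operations used here are those of \cite{AS} and
\cite{Z}. So is the principle that two points carrying a common bisection are equivalent
(\cite[Cor.~2.11]{AS}, \cite[Cor.~3.3]{Z}). What we change is the proof.

\begin{itemize}
\item In \cite{Z} the members of the atlas are shown to be bisubmersions, a condition involving
both right- and left-invariant vector fields. This goes through the results of \cite{AS},
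applied to a singular foliation on $G$, a dictionary between two notions of bisubmersion, and
separate arguments for inverses and compositions \cite[Prop.~2.10, 2.18, 2.25, 2.28]{Z}.
We need only the right-invariant half of the condition, which follows from one linear equation
(Lemma~\ref{lem:flow} and Prop.~\ref{prop:TL}).
\item In \cite{Z} two bisubmersions are compared by translating both to the identity bisection
and mapping them submersively to a minimal one. This requires showing that translates are again
bisubmersions \cite[Prop.~2.32, Appendix~B]{Z}, a linear independence lemma, and a normal form
\cite[Lemma~3.1, Prop.~3.2]{Z}. Our Prop.~\ref{prop:comp} replaces all of these steps. It
involves no translation, and it allows arbitrary relations among the generators.
\end{itemize}

\subsection*{Other related work}

For singular foliations, bisubmersions are developed further in \cite{LLR} and \cite{LL}.
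Garmendia--Villatoro \cite{GV} construct the holonomy groupoid of a singular foliation from an
infinite-dimensional space of paths. They rely on results about slices from \cite{AZ2}, and
they need a separate argument to identify their groupoid with that of \cite{AS}. One can also
describe $H^G(\cB)$ as a quotient of the holonomy groupoid of a singular foliation on $G$ (see
\cite[Appendix~A]{Z}), which presupposes \cite{AS}. Recently Tribouillard--Zambon \cite{TZ}
extended the method of \cite{Z} to local Lie groupoids; we do not treat that setting.

Several of our ingredients are known. Lemma~\ref{lem:flow} is a version with parameters of the
invariance of a singular foliation under its own flows \cite[Prop.~1.6]{AS}, proven by a linear
equation as in \cite{GY}. Flows of lifted vector fields are used to build morphisms in
\cite[Prop.~2.10]{AS} and \cite[\S2.2]{AZ1}; the time-dependent lifts used here are in the
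spirit of the $A$-paths of \cite{CF}. The subdivision in Prop.~\ref{prop:all} comes from
\cite[Appendix~C]{Z}. Lemma~\ref{lem:inj} follows Debord's idea \cite{De} of bounding periods
from below, using a crude form of Yorke's estimate \cite{Yo}.

\medskip
\noindent{\bf Conventions:} The source and target of $G$ are $\bs$ and $\bt$, and $gh$ is
defined when $\bs(g)=\bt(h)$. We take $A=\ker(d\bs)|_M$ and write $\rar{\alpha}$ for the
right-invariant extension of $\alpha\in\Gamma(A)$. As in \cite{Z}, $G$ may be non-Hausdorff,
while $M$ and the $\bs$-fibers are Hausdorff. All our differential equations on $G$ are tangent
to the $\bs$-fibers, so their solutions are unique. No separation axiom is required of a
topological groupoid. References to \cite{Z} follow the numbering of the arXiv version.

\section{Flows of a singular subalgebroid}\label{sec:flows}

From now on we fix $G$ and $\cB$. This section contains the only use of involutivity in the
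proof of Theorem~\ref{thmx:A}.

We say that $\alpha_1,\dots,\alpha_n\in\cB$ {\bf generate $\cB$ near $x$} if $x$ has a
neighborhood on which every element of $\cB$ is a combination of them with smooth coefficients.
Since $\cB$ is locally finitely generated, such elements exist for every $x$. Any $\alpha_i$
whose classes span $\cB_x$ will do. Indeed, if the column $\beta$ generates $\cB$ near $x$, then
near $x$ we have $\beta=C\alpha+F\beta$ for matrices $C,F$ with $F(x)=0$, and we can solve for
$\beta$.

For $\alpha\in\cB$ the vector field $\rar{\alpha}$ is complete. Indeed, by compactness of the
support, its integral curves through the units exist for a uniform time, and the others are
right translates of these. Given $\alpha_1,\dots,\alpha_n\in\cB$ and $\lambda\in\RR^n$, let
$\phi^\lambda_\tau$ be the flow of $\sum\lambda_i\rar{\alpha_i}$. Right invariance gives
\begin{equation}\label{eq:right}
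\phi^\lambda_\tau(g)=\phi^\lambda_\tau(1_{\bt(g)})\,g,
\end{equation}
and the variation of constants formula gives
\begin{equation}\label{eq:duhamel}
\frac{\partial}{\partial\lambda_j}\phi^\lambda_1(g)
=\int_0^1\big((\phi^\lambda_\tau)_*\rar{\alpha_j}\big)\big(\phi^\lambda_1(g)\big)\,d\tau .
\end{equation}

\begin{lemma}\label{lem:flow}
For every $\beta_1\in\cB$ there are $\beta_2,\dots,\beta_N\in\cB$ and smooth functions $r_k$ on
$\RR\times\RR^n\times G$ such that
$$\big((\phi^\lambda_\tau)_*\rar{\beta_1}\big)(g)=\sum_{k=1}^N r_k(\tau,\lambda,g)\,\rar{\beta_k}(g),
\qquad r_k(\tau,0,g)=\delta_{1k}.$$
\end{lemma}

\begin{proof}
Let $K$ be the union of the supports of the $\alpha_i$, a compact set. By a partition of unity,
there are $\beta_2,\dots,\beta_N\in\cB$ whose $C^\infty(M)$-span contains all elements of $\cB$
supported in $K$. By involutivity, $[\alpha_i,\beta_j]=\sum_k c_{ij}^k\beta_k$ with
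$c_{ij}^k\in C^\infty(M)$. Hence the vectors
$e_j(\tau):=((\phi^\lambda_\tau)_*\rar{\beta_j})(g)\in T_gG$ satisfy
$$\dot e_j=-\sum_i\lambda_i\big((\phi^\lambda_\tau)_*[\rar{\alpha_i},\rar{\beta_j}]\big)(g)
=-\sum_{i,k}\lambda_i\,c_{ij}^k\big(\bt(\phi^\lambda_{-\tau}(g))\big)\,e_k,
\qquad e_j(0)=\rar{\beta_j}(g).$$
The fundamental matrix of this linear system is smooth in $(\tau,\lambda,g)$, and it is the
identity when $\lambda=0$. Let $(r_k)$ be its first row.
\end{proof}

\section{Parametrizations}\label{sec:param}

In this section we define properties (T) and (L), and check them for the members of a path
holonomy atlas.

\subsection{Definitions and operations}

\begin{definition}
A {\bf parametrization} is a Hausdorff manifold $U$ with a smooth map $\varphi_U\colon U\to G$
such that $\bs_U:=\bs\circ\varphi_U$ and $\bt_U:=\bt\circ\varphi_U$ are submersions. A
{\bf morphism} $f\colon U\to V$ is a smooth map with $\varphi_V\circ f=\varphi_U$. We write
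$u\ra v$ if a morphism defined near $u$ sends $u$ to $v$.
\end{definition}

Open subsets of parametrizations are parametrizations, and so is $M$ with the unit map. The
{\bf inverse} $\bar U$ is a copy of $U$ with the map $\bar u\mapsto\varphi_U(u)^{-1}$. The
{\bf composition} $U\circ V$ is $U\times_{\bs_U,\bt_V}V$ with the map
$(u,v)\mapsto\varphi_U(u)\varphi_V(v)$. It is a parametrization because its projections to $U$
and $V$ are submersions. Composition is associative, and there are obvious isomorphisms
$U\circ M\cong U\cong M\circ U$ and $\overline{U\circ V}\cong\bar V\circ\bar U$.

The relation $\ra$ is reflexive and transitive. For composable points it satisfies
\begin{equation}\label{eq:compat}
u\ra u',\quad v\ra v'\qquad\Longrightarrow\qquad (u,v)\ra(u',v'),\quad \bar u\ra\bar u'.
\end{equation}

\begin{definition}
Call a vector field on $U$ {\bf vertical} if it lies in $\ker d\bs_U$. We consider the following
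two properties of a parametrization $U$.
\begin{itemize}
\item[(T)] For every local vertical vector field $Y$, the image $d\varphi_U(Y)$ is locally a
finite sum $\sum_k f_k\,(\rar{\beta_k}\circ\varphi_U)$, with $f_k$ smooth functions and
$\beta_k\in\cB$.
\item[(L)] Every $\beta\in\cB$ has a {\bf lift} near every point of $U$, that is, a vector field
$Z$ with $d\varphi_U(Z)=\rar{\beta}\circ\varphi_U$.
\end{itemize}
\end{definition}

Both properties pass to open subsets. Lifts are automatically vertical.

\subsection{Path holonomy atlases}

The {\bf exponential parametrization} of arbitrary elements $\alpha_1,\dots,\alpha_n\in\cB$ is
$$P=\RR^n\times M,\qquad \varphi_P(\lambda,y)=\phi^\lambda_1(1_y).$$
Here $\bs_P$ is the projection, and $\bt_P(\lambda,\cdot)$ is the time-one flow of
$\sum\lambda_i\rho(\alpha_i)$, so both $\bs_P$ and $\bt_P$ are submersions. By \eqref{eq:right},
the involution $\kappa(\lambda,y):=(-\lambda,\bt_P(\lambda,y))$ of \cite{AS,Z} is an isomorphism
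$\bar P\cong P$.

\begin{prop}\label{prop:TL}
Let $P$ be as above, and let $U,V$ be parametrizations.
\begin{enumerate}[a)]
\item If $V$ satisfies (T), so does $P\circ V$. In particular $P\cong P\circ M$ satisfies (T).
\item If $U$ satisfies (L), so does $U\circ V$.
\item If the $\alpha_i$ generate $\cB$ near $x$, then $E$ and $\bar E$ satisfy (L) for every small
enough open neighborhood $E\subset P$ of $(0,x)$.
\end{enumerate}
\end{prop}

\begin{proof}
a) By \eqref{eq:right}, $P\circ V$ is $\RR^n\times V$ with the map
$\psi(\lambda,v)=\phi^\lambda_1(\varphi_V(v))$. Its vertical bundle is spanned by the
$\partial_{\lambda_j}$ and the vertical vector fields $Y$ of $V$. The image
$d\psi(\partial_{\lambda_j})$ has the required form by \eqref{eq:duhamel} and
Lemma~\ref{lem:flow}. If $d\varphi_V(Y)=\sum f_k\,(\rar{\beta_k}\circ\varphi_V)$, then
$d\psi(Y)=\sum f_k\,((\phi^\lambda_1)_*\rar{\beta_k})\circ\psi$, which has the required form by
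Lemma~\ref{lem:flow}.

b) If $Z$ is a lift of $\beta$ to $U$, then $(Z,0)$ is a lift to $U\circ V$, by right invariance.

c) By \eqref{eq:duhamel} and Lemma~\ref{lem:flow}, $d\varphi_P(\partial_{\lambda_j})$ equals
$\rar{\alpha_j}\circ\varphi_P$ plus a combination of terms $\rar{\beta_k}\circ\varphi_P$ whose
coefficients vanish at $\lambda=0$. Expanding the $\beta_k$ in the generators, we get near $(0,x)$
$$d\varphi_P(\partial_{\lambda_j})=\sum_{i=1}^n Q_{ji}\,(\rar{\alpha_i}\circ\varphi_P),$$
for a smooth matrix $Q$ with $Q(0,x)=Id$. So $Z_i:=\sum_j(Q^{-1})_{ij}\,\partial_{\lambda_j}$
lifts $\alpha_i$ near $(0,x)$, and $\sum(f_i\circ\bt_P)Z_i$ lifts $\sum f_i\alpha_i$. This proves
(L) for small $E$. Finally, $\bar E\cong\kappa(E)$ and $\kappa$ fixes $(0,x)$.
\end{proof}

\begin{definition}\label{def:atlas}
Choose a collection of open subsets $E$ of exponential parametrizations, such that each $E$ and
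$\bar E$ satisfy (L) and the sets $\bs_E(E)$ cover $M$. The collection $\cU$ of all finite
compositions of the $E$'s and $\bar E$'s is called a {\bf path holonomy atlas}.
\end{definition}

Path holonomy atlases exist by Prop.~\ref{prop:TL}~c). By parts a) and b) and the isomorphism
$\kappa$, \emph{every member of a path holonomy atlas satisfies (T) and (L)}.

\begin{remark}
The atlases of \cite[Def.~3.4]{Z} are of this kind, since (L) for $E$ and $\bar E$ follows from
item ii) in the definition of bisubmersion \cite[Def.~2.4]{Z}. There $E$ is also required to be
minimal and source-connected, which we do not need. Some restriction on the size of $E$ is
necessary in either approach. For $G=SU(2)$ and $\cB=P=\mathfrak{su}(2)$, a point $\lambda\neq0$
with $\exp\lambda=1$ satisfies $\lambda\ra0$. It does not satisfy $0\ra\lambda$, because $\exp$ is
singular at $\lambda$.
\end{remark}

\section{The holonomy groupoid}\label{sec:hol}

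We first prove a comparison result, and then deduce Theorem~\ref{thmx:A} from it.

\subsection{Comparison of parametrizations}

\begin{prop}\label{prop:comp}
Let $U,V,W$ be parametrizations such that $U$ satisfies (T) and $V$ satisfies (L). Let $u\in U$,
$v\in V$ and $w\in W$. If $w\ra u$ and $w\ra v$, then $u\ra v$.
\end{prop}

\begin{proof}
Let $x=\bs_W(w)$, and compose a local section of $\bs_W$ through $w$ with the two given morphisms.
We obtain local sections $a$ of $\bs_U$ and $b$ of $\bs_V$ with
$$a(x)=u,\qquad b(x)=v,\qquad \varphi_U\circ a=\varphi_V\circ b.$$
Choose coordinates $(\xi,y)$ near $u$, with $\xi$ in a ball around $0$, such that
$\bs_U(\xi,y)=y$ and $a(y)=(0,y)$. By (T), near $u$ we have
$d\varphi_U(\partial_{\xi_j})=\sum_k f_{jk}\,(\rar{\beta_k}\circ\varphi_U)$. So the curve
$g(\tau):=\varphi_U(\tau\xi,y)$ solves
\begin{equation}\label{eq:down}
\dot g=\sum_k c_k(\tau,\xi,y)\,\rar{\beta_k}(g),\qquad g(0)=\varphi_V(b(y)),
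\end{equation}
where $c_k(\tau,\xi,y):=\sum_j\xi_jf_{jk}(\tau\xi,y)$. By (L), the $\beta_k$ have lifts $Z_k$ near
$v$. Consider in $V$ the equation
$$\dot z=\sum_k c_k(\tau,\xi,y)\,Z_k(z),\qquad z(0)=b(y).$$
For $\xi=0$ its solution is constant. Hence, for $(\xi,y)$ near $(0,x)$, the solution exists on
$[0,1]$ and $f(\xi,y):=z(1)$ is a smooth map with $f(u)=v$. The curve $\varphi_V\circ z$ also
solves \eqref{eq:down}, so it equals $g$. At $\tau=1$ this says $\varphi_V\circ f=\varphi_U$.
\end{proof}

\subsection{Construction of the groupoid}

\begin{thm}\label{thm:main}
Let $\cU$ be a path holonomy atlas. Then $\ra$ is an equivalence relation on
$\coprod_{U\in\cU}U$. Let $H=H^G(\cB)$ be the quotient space and $q$ the quotient map.
\begin{enumerate}[a)]
\item The maps $\bs_U,\bt_U,\varphi_U$ descend to continuous maps $\bs_H,\bt_H\colon H\to M$ and
$\Phi\colon H\to G$.
\item $H$ is a topological groupoid over $M$ with source $\bs_H$, target $\bt_H$ and
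multiplication $q(u)q(v)=q(u,v)$, where $(u,v)\in U\circ V$.
\item $\Phi$ is a morphism of topological groupoids over $Id_M$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $u,v$ be points of the atlas with $v\ra u$. Prop.~\ref{prop:comp} with $w=v$ gives $u\ra v$.
So $\ra$ is an equivalence relation. Part a) holds because morphisms commute with the maps to $G$.

\emph{Extending $q$.} Say that a point $w$ of an arbitrary parametrization $W$ {\bf has a class}
if $w\ra u$ for some point $u$ of the atlas, and then put $q(w):=q(u)$. By Prop.~\ref{prop:comp}
this does not depend on $u$. The points of $W$ that have a class form an open set, and $q$ is
continuous on it, being locally a morphism followed by the quotient map. If $w'\ra w$ and $w$ has
a class, then $w'$ has the same class.

\emph{The groupoid laws.} For points of the atlas put $q(u)q(v):=q(u,v)$ and
$q(u)^{-1}:=q(\bar u)$; notice that $\bar U$ is isomorphic to a member of $\cU$. By
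\eqref{eq:compat} these operations are well defined, and the same formulas hold for all points
that have a class. The multiplication is associative because composition is.

Given $x\in M$, take any $u\in U\in\cU$ with source $x$, and a local section $a$ of $\bs_U$ through
$u$. Then $y\mapsto(\overline{a(y)},a(y))$ is a local morphism from $M$ to $\bar U\circ U$. So $x$
has a class, and
$$q(x)=q(u)^{-1}q(u).$$
The same argument for $\bar u$ gives $q(\bt_U(u))=q(u)q(u)^{-1}$. The elements $q(x)$ act as units,
since $U\circ M\cong U\cong M\circ U$. Hence $H$ is a groupoid. The map $\Phi$ is a groupoid
morphism by the definition of composition.

\emph{Continuity.} The unit map $x\mapsto q(x)$ is continuous. So are the maps
$u\mapsto q(\bar u)$, and hence so is the inversion. The quotient map is open: if a local morphism
$f$ sends $u$ into an open set $O$ of the atlas, then the neighborhood $f^{-1}(O)$ of $u$ lies in
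the saturation of $O$. Therefore $q\times q$ is a continuous open surjection, and so is its
restriction over the subspace of composable pairs,
$$\coprod_{U,V\in\cU}U\circ V\longrightarrow H\times_{\bs_H,\bt_H}H .$$
This map followed by the multiplication is the continuous map $q$. Hence the multiplication is
continuous.
\end{proof}

\subsection{Independence of the atlas, and morphisms}

\begin{prop}\label{prop:all}
For any path holonomy atlas, every point of every exponential parametrization $P$ has a class.
\end{prop}

\begin{proof}
Each $x\in M$ satisfies $x\ra(0,x)\in P$, and also $x\ra v$ for some point $v$ of the atlas. Since
$P$ satisfies (T), Prop.~\ref{prop:comp} gives $(0,x)\ra v$. So the points of $P$ that have a class
form an open neighborhood $\Omega$ of $\{0\}\times M$.

Write $y_\tau:=\bt_P(\tau\lambda,y)$. By \eqref{eq:right}, for every $k\geq1$ the map
$$(\lambda,y)\mapsto\big((\lambda/k,y_{(k-1)/k}),\dots,(\lambda/k,y_{1/k}),(\lambda/k,y_0)\big)$$
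is a morphism $P\to P\circ\dots\circ P$. For fixed $(\lambda,y)$ the set
$\{y_\tau:0\le\tau\le1\}$ is compact, so for large $k$ all the entries lie in $\Omega$. Then their
composition has a class, and hence so does $(\lambda,y)$.
\end{proof}

\begin{cor}\label{cor:funct}
For $i=1,2$, let $(H_i,\Phi_i)$ be built from a Lie groupoid $G_i\rightrightarrows M$, a singular
subalgebroid $\cB_i$ and a path holonomy atlas $\cU_i$. A Lie groupoid morphism
$F\colon G_1\to G_2$ over $Id_M$ with $F_*(\cB_1)\subset\cB_2$ induces, functorially, a morphism of
topological groupoids $\Xi\colon H_1\to H_2$ with $\Phi_2\circ\Xi=F\circ\Phi_1$.

In particular, $(H^G(\cB),\Phi)$ is independent of the atlas, up to a canonical isomorphism.
\end{cor}

\begin{proof}
Replacing $\varphi_U$ by $F\circ\varphi_U$ turns parametrizations for $G_1$ into parametrizations
for $G_2$. This preserves morphisms, inverses and compositions. It takes the exponential
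parametrization of the $\alpha_i$ to that of the $F_*\alpha_i$, because $\rar{\alpha_i}$ is
$F$-related to $\rar{F_*\alpha_i}$. So by Prop.~\ref{prop:all} every point $u$ of $\cU_1$ has a
class $q_2(u)\in H_2$, and we put $\Xi(q_1(u)):=q_2(u)$. By the properties of the extended map
$q_2$, this is well defined, continuous and multiplicative, and $\Phi_2\circ\Xi=F\circ\Phi_1$.

The assignment $F\mapsto\Xi$ respects compositions, because $\ra$ is transitive. It gives the
identity when $F=Id$ and $\cU_1=\cU_2$. So for two atlases of the same $\cB$, the morphisms induced
by $F=Id$ in the two directions are inverse to each other.
\end{proof}

This completes the proof of Theorem~\ref{thmx:A}.

\appendix
\section{Smoothness properties}\label{app}

Here we prove Theorem~\ref{thmx:B}. We keep the notation of Thm.~\ref{thm:main}.

\subsection{Recovering the singular subalgebroid}

Call a map from a manifold to $H$ {\bf smooth} if locally it is a smooth map into some $U\in\cU$
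followed by $q$. This defines a diffeology on $H$. The extended maps $q$ are smooth, so the
isomorphisms of Cor.~\ref{cor:funct} preserve this diffeology.

\begin{proof}[Proof of Theorem~\ref{thmx:B} 1)]
The formulas $q(u)q(v)=q(u,v)$, $q(u)^{-1}=q(\bar u)$, $1_x=q(x)$ and $\Phi(q(u))=\varphi_U(u)$ show
that the structure maps and $\Phi$ are smooth.

Let $\alpha\in\cB$, with exponential parametrization $\RR\times M$. By Prop.~\ref{prop:all},
$b_\tau(y):=q(\tau,y)$ defines a smooth family of bisections starting at the unit bisection. Clearly
$\frac{d}{d\tau}\big|_0\Phi\circ b_\tau=\alpha$.

Conversely, suppose that $\alpha\in\Gamma_c(A)$ arises from a family $b_\tau$. Near $(0,x)$ write
$b_\tau(y)=q(p(\tau,y))$, where $p$ is a smooth map to some $U\in\cU$. The vector
$\partial_\tau p(0,y)$ is vertical, $d\varphi_U$ sends it to $\alpha(y)$, and
$\varphi_U(p(0,y))=1_y$. Expanding this vector in a vertical frame and applying (T), we see that near
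$x$ the section $\alpha$ is a combination of elements of $\cB$ with smooth coefficients. A partition
of unity gives $\alpha\in\cB$.
\end{proof}

\subsection{Smoothness over a leaf}

We use one classical fact, the Stefan--Sussmann orbit theorem (\cite{St}; see also
\cite[\S3]{KMS}). It says that each orbit $L$ of a family of vector fields on $M$ is an injectively
immersed submanifold, and that a smooth map to $M$ with values in $L$ is smooth as a map to $L$.

Fix a leaf $L$. The orbits of $H$ are the leaves, so $H|_L=\bs_H^{-1}(L)$. For a parametrization
$U$, let $U_L$ be the manifold $U\times_{\bs_U}L$. We write $\cl{\beta}_y$ for the class of
$\beta\in\cB$ in $\cB_y$. In the Lie algebroid $\cB_L$, the sections $\cl{\beta}$ are smooth, and their
brackets and anchors are induced from $\cB$. We start with three observations.

\begin{enumerate}[(i)]
\item \emph{The dimension of $\cB_y$ is constant along $L$.} Indeed, pushing forward right-invariant
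vector fields by $\phi^\lambda_1$ gives an automorphism of the module $\Gamma(A)$ covering the
diffeomorphism $\bt_P(\lambda,\cdot)$. By Lemma~\ref{lem:flow}, this automorphism and its inverse
preserve $\cB$.

\item \emph{If $\sum f_k\,(\rar{\beta_k}\circ\varphi_U)=0$ near $u\in U$, then
$\sum f_k(u)\cl{\beta_k}_y=0$, where $y=\bt_U(u)$.} Indeed, for a local section $\sigma$ of $\bt_U$
through $u$ we get $\sum(f_k\circ\sigma)\beta_k=0$ near $y$. An element of $\cB$ that vanishes near $y$
lies in $I_y\cB$.

\item Call a parametrization {\bf good} if it satisfies (T) and (L) and all its points have a class.
\emph{For points of good parametrizations, $q(u)=q(u')$ implies $u\ra u'$.} Indeed, $u\ra v$ and
$u'\ra v$ for some point $v$ of the atlas, and Prop.~\ref{prop:comp} with $w=u'$ gives $v\ra u'$.
\end{enumerate}

\begin{lemma}\label{lem:inj}
Let $x\in L$, and let $P$ be the exponential parametrization of elements $\alpha_1,\dots,\alpha_n$
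inducing a basis of $\cB_x$. Then every small enough open neighborhood $E\subset P$ of $(0,x)$ is
good, and $q$ is injective on $E_L$.
\end{lemma}

\begin{proof}
A small $E$ is good by Prop.~\ref{prop:TL} and Prop.~\ref{prop:all}. The lifts $Z_1,\dots,Z_n$ from the
proof of Prop.~\ref{prop:TL}~c) form a vertical frame near $(0,x)$. By the inverse function theorem,
for $u,u'\in E$ with the same source there is a small vector $\nu(u,u')\in\RR^n$, smooth in $(u,u')$,
such that the time-one flow of $\sum\nu_iZ_i$ takes $u$ to $u'$. Shrinking $E$, we arrange that:
\begin{itemize}
\item $\varphi_P$ maps all these trajectories into one coordinate ball around $1_x$;
\item on this ball, the Jacobian matrix of $\sum\nu_i\rar{\alpha_i}$ has norm at most $\frac12$ for all
the vectors $\nu$ that occur;
\item the $\alpha_i$ generate $\cB$ near every point of $\bt_P(E)$.
\end{itemize}

Let $u,u'\in E_L$ have the same class. By (iii), a local morphism $f$ of $E$ sends $u$ to $u'$. For
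$w\in E$ near $u$, the map $\varphi_P$ sends the trajectory from $w$ to $f(w)$ to a \emph{closed}
trajectory $\gamma\colon[0,1]\to G$ of $\sum\nu_i(w,f(w))\rar{\alpha_i}$. In coordinates
$\int_0^1\dot\gamma=0$, so
$$\max|\dot\gamma|\le\max|\ddot\gamma|\le\tfrac12\max|\dot\gamma|.$$
Hence $\dot\gamma=0$. That is, $\sum\nu_i(w,f(w))\,\rar{\alpha_i}(\varphi_P(w))=0$ for all $w$ near $u$.
By (ii), $\sum\nu_i(u,u')\cl{\alpha_i}_y=0$ at $y=\bt_P(u)\in L$. The $\cl{\alpha_i}_y$ span $\cB_y$, so
by (i) they are a basis. Thus $\nu(u,u')=0$ and $u=u'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:B} 2)]
\emph{Charts.} Let $h=q(v)\in H|_L$, with $v\in V\in\cU$. Take $E$ as in Lemma~\ref{lem:inj} for
$x=\bt_H(h)$. Choose a small submanifold $S\subset V$ through $v$, with $T_vS$ complementary to both
$\ker d_v\bs_V$ and $\ker d_v\bt_V$, so that $\bs_V$ and $\bt_V$ embed $S$ as open subsets of $M$. Then
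$S$ is a parametrization that satisfies (T) trivially, so $C:=E\circ S$ is good by Prop.~\ref{prop:TL}.
The map $q\colon C_L\to H|_L$ has $h$ in its image. It is injective: the source determines the component
in $S$, and after cancelling that component we apply Lemma~\ref{lem:inj}.

Let $U$ be good, and let $u\in U_L$ and $c\in C_L$ have the same class. By (iii) there are local morphisms
$f$ and $f'$ with $f(u)=c$ and $f'(c)=u$. They restrict to smooth maps between open subsets of $U_L$ and
$C_L$. By injectivity, $f=(q|_{C_L})^{-1}\circ q$ near $u$ in $U_L$, and $f\circ f'=Id$ near $c$ in $C_L$.
Taking for $U$ another chart, we see that the maps $q|_{C_L}$ define a smooth structure on $H|_L$. Taking
$U$ arbitrary, we see that each $q\colon U_L\to H|_L$ is a submersion.

\emph{The Lie groupoid.} The submersions $q\colon U_L\to H|_L$ with $U\in\cU$ are jointly surjective. So the
formulas defining the structure maps and $\Phi$ show that these are smooth on $H|_L$, and that $\bs_H$ is a
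submersion onto $L$. The manifold $H|_L$ is second countable, since $\cU$ can be chosen countable.

The fiber $\bs_H^{-1}(x)$ is Hausdorff, because its diagonal is the preimage of the closed point $1_x$ under
the map $(h,h')\mapsto h^{-1}h'$, defined on the closed set where $\bt_H(h)=\bt_H(h')$. It is also connected.
Indeed, each of its points is the class of a point $(\lambda^k,\dots,\lambda^1,x)$ in a composition of
exponential parametrizations, and scaling all the $\lambda^j$ to zero gives a path to $1_x$.

\emph{The Lie algebroid.} Let $U$ be good. For a vertical $Y$ with
$d\varphi_U(Y)=\sum f_k\,(\rar{\beta_k}\circ\varphi_U)$ near $u$, put
$$\theta_u(Y):=\sum f_k(u)\cl{\beta_k}_{\bt_U(u)}.$$
This is well defined by (ii). It is linear over functions, so it depends only on $Y(u)$. The resulting maps
$\theta_u\colon\ker d_u\bs_U\to\cB_{\bt_U(u)}$ are onto by (L). They satisfy $\theta\circ df=\theta$ for every
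morphism $f$, as one sees by expanding $df(Y)$ in a vertical frame. At points of a chart $C_L$ they are
bijective, since both sides have the same dimension by (i). So they descend to isomorphisms
$\theta_h\colon\ker d_h\bs_H\to\cB_{\bt_H(h)}$ on $H|_L$.

For $\beta\in\cB$, define a vector field on $H|_L$ by $\widehat\beta(h):=\theta_h^{-1}\cl{\beta}_{\bt_H(h)}$.
Every lift $Z$ of $\beta$ has $\theta(Z)=\cl{\beta}$, so its restriction to $U_L$ is $q$-related to
$\widehat\beta$. It follows that $\widehat\beta$ is smooth and $\Phi$-related to $\rar{\beta}$. It is
right-invariant, because $(Z,0)$ is a lift to $U\circ V$. Finally
$[\widehat\beta,\widehat{\beta'}]=\widehat{[\beta,\beta']}$, because a bracket of lifts is a lift of the
bracket. Hence $\theta$, restricted to the units, identifies the Lie algebroid of $H|_L$ with $\cB_L$. Under
this identification $\Phi$ differentiates to the map $\cl{\beta}_y\mapsto\beta(y)$.
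\end{proof}

\end{document}
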